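# A multilinear Hörmander–Mikhlin–Schur theorem and Koplienko's trace formula for commuting tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hörmander–Mikhlin theorem for multilinear Schur multipliers with general, non-Toeplitz symbols. It has the optimal smoothness threshold for every tuple of exponents, the optimal growth of constants for equal input exponents, and a weak type endpoint. We then construct integrable spectral shift functions of every order $n\ge2$ for arbitrary commuting self-adjoint tuples whose difference lies in the Schatten class $S_n$. This includes pairs of bounded normal operators.

## 1. Introduction

### 1.1. Multilinear Schur multipliers

Let $s_i(X)$ be the singular values of $X$. Put $\mathsf n(t,X)=\#\{i:s_i(X)>t\}$ and $\|X\|_{1,\infty}=\sup_t t\,\mathsf n(t,X)$. For a finite set $I$ and $m:I^{n+1}\to\mathbb C$, define on $I\times I$ matrices
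$$T_m(X_1,\dots,X_n)(x_0,x_n)=\sum_{x_1,\dots,x_{n-1}}m(x_0,\dots,x_n)X_1(x_0,x_1)\cdots X_n(x_{n-1},x_n).$$

Throughout, $\mathbf p=(p_0,\dots,p_n)\in[1,\infty]^{n+1}$ satisfies $\sum 1/p_i=1$, and $p=p_0'$ is the conjugate of $p_0$. We call $\mathbf p$ *interior* if all entries are finite. We call it an *endpoint* if $n\ge2$ and $p_0$ is the only infinite entry.

Let $\|m\|_{\mathbf p}$ be the norm of $T_m:S_{p_1}\times\dots\times S_{p_n}\to S_p$. It is the norm of the form $\operatorname{Tr}(X_0T_m(X_1,\dots,X_n))$, so it is invariant under simultaneous cyclic rotation of variables and exponents. At an endpoint, $\|m\|^w_{\mathbf p}$ is the corresponding quantity with target $S_{1,\infty}$.

For a symbol on $(\mathbb R^d)^{n+1}$, we take the supremum of these quantities over its pullbacks by all maps $I\to\mathbb R^d$, injective or not. For bounded, almost everywhere continuous symbols, this controls the multiplier on operators on $L^2(\mathbb R^d)$, by approximation with step functions.

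Let $\Delta=\{x_0=\dots=x_n\}$. Fix a smooth $\psi_0$ supported in $[1/2,2]$ with $\sum_j\psi_0(2^{-j}t)=1$ for $t>0$. Put $\psi(x)=\psi_0(\operatorname{dist}(x,\Delta))$ and
$$\|m\|_{(s)}=\sup|m|+\sup_{j\in\mathbb Z}\|\psi\cdot m(2^j\cdot)\|_{C^s}.$$
For integer $s$, finiteness is the Mikhlin condition $|\partial^\gamma m(x)|\le C\operatorname{dist}(x,\Delta)^{-|\gamma|}$ for $|\gamma|\le s$. For other $s$, $C^s$ is the Hölder space. Finally, put
$$\sigma(\mathbf p)=\sum_{i=0}^n\Big(\frac12-\frac1{p_i}\Big)_+=\frac{n-1}2+\Big(\max_i\frac1{p_i}-\frac12\Big)_+ .$$

**Previous results.** The linear theorem is due to Conde-Alonso, González-Pérez, Parcet and Tablate [CGPT]. Its weak type $(1,1)$ endpoint was recently proved by Tian [T]. For $n\ge2$, singular symbols have been treated under structural assumptions:

- Sufficiently smooth Toeplitz symbols are covered by Di Plinio, Li, Martikainen and Vuorinen [DLMV] together with transference; see [CR1].
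- Divided differences of functions of one variable, and related integral momenta, were treated by Potapov, Skripka and Sukochev [PSS].
- For divided differences, Caspers and Reimann [CR2] obtained the sharp constant $p'p^n$ when $p_1=\dots=p_n$. They note that no general boundedness theorem for multilinear Schur multipliers is available.

**Theorem A.** *Let $n,d\ge1$ and $s,\varepsilon>0$.*

1. *If $\mathbf p$ is interior and $s\ge d\sigma(\mathbf p)+\varepsilon$, then*
$$\|m\|_{\mathbf p}\le C_{n,d,s,\varepsilon}\;p_0p_1\cdots p_n\,\|m\|_{(s)}.$$
2. *If $\mathbf p$ is an endpoint and $s>d\sigma(\mathbf p)$, then $\|m\|_{\mathbf p}^w\le C_{d,s,\mathbf p}\|m\|_{(s)}$.*
3. *Neither estimate holds with any constant if $s<d\sigma(\mathbf p)$. The factor $p_0\cdots p_n$ has optimal order when $p_1=\dots=p_n$. In (2), $S_{1,\infty}$ cannot be replaced by $S_1$.*

In particular, $\lfloor nd/2\rfloor+1$ derivatives suffice for all these exponents. The new cases are $n\ge2$. We do not decide the critical case $s=d\sigma(\mathbf p)$.

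### 1.2. Koplienko's problem in several variables

A *commuting tuple* is a $d$-tuple of self-adjoint operators, possibly unbounded, on a separable Hilbert space, with commuting spectral measures. Let $A$ and $B=A+V$ be commuting tuples with $V$ bounded. Write $\|V\|_p=\sum_\alpha\|V_\alpha\|_p$.

**Previous results.** For $d=1$ and $V\in S_n$, Koplienko conjectured that the trace of the $n$th Taylor remainder of $f(A+V)$ equals $\int f^{(n)}\eta$ for some $\eta\in L^1$. This was proved in [PSS].

For $d\ge2$, the first order $S_p$ estimate is due to Kissin, Potapov, Shulman and Sukochev [KPSS]. Skripka [S] obtained spectral shift measures of orders one and two. Chattopadhyay, Giri and Pradhan [CGP] obtained measures of all orders for $V\in S_2$. These trace formulas assume that the whole segment $A+tV$ consists of commuting tuples.

We replace $S_2$ by $S_n$, replace measures by integrable functions, and remove the assumption on the segment. Without that assumption $f(A+tV)$ is not given by the spectral theorem, so the Taylor terms must be specified.

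In Section 5 we construct, from one fixed cutoff function, operators $P_k(f;V)$ for Schwartz functions $f$ on $\mathbb R^d$. Each is linear in $f$ and is a homogeneous polynomial of degree $k$ in $V$, whose coefficients depend only on $f$ and $A$. Also $P_0=f(A)$. Set
$$R_n(f)=f(B)-\sum_{k<n}P_k(f;V).$$

**Theorem B.** *The following hold for all Schwartz functions $f$, with $C=C_{n,d}$.*

1. *If $A+tV$ is a commuting tuple for $0\le t\le1$, then $P_k(f;V)=\frac1{k!}\frac{d^k}{dt^k}f(A+tV)\big|_{t=0}$.*
2. *For $1<p<\infty$, $\|R_n(f)\|_p\le Cp'p^n\|D^nf\|_\infty\|V\|_{np}^n$. For $n\ge2$, also $\|R_n(f)\|_{1,\infty}\le C\|D^nf\|_\infty\|V\|_n^n$.*
3. *If $n\ge2$ and $V\in S_n$, then $R_n(f)\in S_1$, and there are $\eta_\gamma\in L^1(\mathbb R^d)$, independent of $f$, such that*
$$\operatorname{Tr}R_n(f)=\sum_{|\gamma|=n}\int_{\mathbb R^d}\partial^\gamma f\;\eta_\gamma\,dx,\qquad \|\eta_\gamma\|_1\le C\|V\|_n^n .$$

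### 1.3. Method and conventions

The guiding idea comes from [CR2]: decompose the symbol according to the gaps between neighbouring variables, merge neighbouring inputs one at a time, and spend exactly one linear estimate per input. There, the merging rests on algebraic identities for divided differences. Here it is done by conditional expectations and Stein's inequality, as in [DLMV], so it applies to arbitrary symbols. A random bipartition saves the one surplus linear estimate.

Block filtrations, Cuculescu projections and adjacent grids were used for linear Schur multipliers in [T]. Constructing divided differences one frequency band at a time follows the first order theory of [APPS].

Write
$$\|m\|^*_{\mathbf p}=\frac{\|m\|_{\mathbf p}}{p_0\cdots p_n}\quad(\mathbf p\text{ interior}),\qquad \|m\|^*_{\mathbf p}=\|m\|^w_{\mathbf p}\quad(\mathbf p\text{ an endpoint}).$$
Implicit constants may depend on $n,d$, smoothness parameters and an endpoint $\mathbf p$, but not on an interior $\mathbf p$. For pointwise convergent series,
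$$\Big\|\sum m_\nu\Big\|^*_{\mathbf p}\le\Big(\sum(\|m_\nu\|^*_{\mathbf p})^{1/2}\Big)^2. \tag{1}$$
At an endpoint this follows from $\mathsf n(\sum t_\nu,\sum X_\nu)\le\sum\mathsf n(t_\nu,X_\nu)$, with $t_\nu$ proportional to $\|X_\nu\|_{1,\infty}^{1/2}$.

## 2. Linear estimates

Let $M_0\subset\dots\subset M_K$ be unital $*$-subalgebras of a matrix algebra. Let $E_k$ be the trace-preserving conditional expectations, and $\mathsf d_k=E_k-E_{k-1}$. For a sequence $U=(U_k)_{k=1}^K$ of matrices and independent random signs $\omega_k$, put
$$|U|_q=\Big(\mathbb E\Big\|\sum\omega_kU_k\Big\|_q^q\Big)^{1/q}.$$
The next lemma collects variants of known martingale inequalities [PX, R]. We prove the forms we need.

**Lemma 1.** *Let $a_k,b_k$ be contractions in the centre of $M_{k-1}$, and let $1<q,t<\infty$. With absolute constants:*

- **(a)** $\|\sum a_k\mathsf d_k(X)b_k\|_q\lesssim qq'\|X\|_q$.
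- **(b)** $|(E_kU_k)|_q+\|\sum a_k\mathsf d_k(U_k)b_k\|_q\lesssim qq'|U|_q$.
- **(c)** $\|\sum\mathsf d_k(U_k)\|_{1,\infty}\lesssim|U|_1$.
- **(d)** *If $1/r=1/t+1/q\le1$, then $\|\sum U_kW_k\|_r$ and $|(U_kW_k)|_r$ are at most $|U|_t|W|_q$.*
- **(e)** *If $U_k\in M_k$ and $1/r=1/t+1/q<1$, then $|(U_kE_{k-1}X)|_r\lesssim(rr'+qq')|U|_t\|X\|_q$. The same holds with the factors reversed.*

*Proof.* For $X\ge0$ and $\lambda>0$, define Cuculescu's projections by $e_{-1}=1$ and
$$e_k=e_{k-1}\mathbf 1_{[0,\lambda]}(e_{k-1}E_k(X)e_{k-1})\in M_k,\qquad g_k=e_{k-1}-e_k.$$
Put $y_k=e_kE_k(X)e_k$ and $z_k=g_kE_k(X)g_k$. Then
$$e_{k-1}E_k(X)e_{k-1}=y_k+z_k,\quad 0\le y_k\le\lambda,\quad z_k\ge\lambda g_k,\quad \sum\operatorname{Tr}z_k\le\operatorname{Tr}X.$$
In particular, $\operatorname{rank}(1-e_K)\le\operatorname{Tr}X/\lambda$.

(a) Call the map $T$. By orthogonality it is a contraction on $S_2$. Since $a_k,b_k$ commute with $e_{k-1}$, we have $e_KT(X)e_K=e_K(G+H)e_K$, where
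$$G=\sum a_k\mathsf d_k(y_k)b_k,\qquad H=\sum a_k\mathsf d_k(z_k)b_k.$$
Clearly $\|H\|_1\le2\operatorname{Tr}X$. From $E_{k-1}y_k=y_{k-1}-E_{k-1}z_k$ we get
$$\|\mathsf d_ky_k\|_2^2\le\|y_k\|_2^2-\|y_{k-1}\|_2^2+2\lambda\operatorname{Tr}z_k.$$
Thus $\|G\|_2^2\le3\lambda\operatorname{Tr}X$, and $\mathsf n(2\lambda,TX)\le7\operatorname{Tr}X/\lambda$. Splitting a general matrix into four positive ones gives weak type $(1,1)$. Marcinkiewicz interpolation, complex interpolation near $q=2$, and duality give (a).

(b) The second term equals $\|\mathbb E\sum_k\omega_ka_k\mathsf d_k(\sum_j\omega_jU_j)b_k\|_q$, so (a) applies. For the first, let $\mathcal F_k$ be the algebra of functions of $\omega_1,\dots,\omega_k$. Use the filtration
$$\cdots\subset\mathcal F_{k-1}\otimes M_k\subset\mathcal F_k\otimes M_k\subset\mathcal F_k\otimes M_{k+1}\subset\cdots.$$
Every second martingale difference of $\sum\omega_jU_j$ has the form $\omega_kE_kU_k$. Apply (a) with coefficients $0$ and $1$.

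(c) The Khintchine inequality of [LP] gives $U=U'+U''$ with
$$\big\|\big(\textstyle\sum U_k'U_k'^*\big)^{1/2}\big\|_1+\big\|\big(\sum U_k''^*U_k''\big)^{1/2}\big\|_1\lesssim|U|_1.$$
By taking adjoints, it suffices to prove (c) with $\operatorname{Tr}X$ on the right, where $X=(\sum U_kU_k^*)^{1/2}$. Write $U_k=X^{1/2}Y_k$ with $\sum\|Y_k\|_2^2=\operatorname{Tr}X$, and split
$$\mathsf d_kU_k=(1-e_{k-1})\mathsf d_kU_k+\mathsf d_k(g_kU_k)+\mathsf d_k(e_kU_k).$$
The sum of the first terms has rank at most $\operatorname{Tr}X/\lambda$. The sum of the second has trace norm at most $2\sum\|g_kX^{1/2}\|_2\|Y_k\|_2\le2\operatorname{Tr}X$.

For $Z\in M_k$ we have $\|Ze_kX^{1/2}\|_2^2=\operatorname{Tr}(Zy_kZ^*)\le\lambda\|Z\|_2^2$. By duality, $\|E_k(e_kU_k)\|_2^2\le\lambda\|Y_k\|_2^2$. So the sum of the third terms has squared $S_2$ norm at most $\lambda\operatorname{Tr}X$. Hence $\mathsf n(2\lambda,\sum\mathsf d_kU_k)\le4\operatorname{Tr}X/\lambda$.

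(d) For fixed signs $\omega_k$, apply Hölder's inequality to
$$\sum\omega_kU_kW_k=\mathbb E_{\omega'}\Big(\sum\omega_k\omega_k'U_k\Big)\Big(\sum\omega_k'W_k\Big).$$

(e) Write $U_kE_{k-1}X=E_k(U_kX)-U_k\mathsf d_kX$, and use (a), (b) and (d). ∎

## 3. Symbols adapted to a tree

Let $\mathcal P_0,\dots,\mathcal P_K$ be successively coarser partitions of $I$. Let $M_k$ consist of the matrices that are block diagonal for $\mathcal P_k$. Its centre consists of the diagonal matrices constant on cells. A symbol is *$\mathcal P$-measurable* if it is constant on products of cells of $\mathcal P$. Let $\chi_k$ be the indicator that $x_0,\dots,x_n$ lie in one cell of $\mathcal P_k$.

Let $\|\cdot\|_\otimes$ be the projective norm, whose unit ball is the convex hull of the tensors $a_0\otimes\dots\otimes a_n$ with $|a_i|\le1$. It is submultiplicative and dominates $\|\cdot\|_{\mathbf p}$. For a $\mathcal P$-measurable symbol, the $a_i$ can be chosen $\mathcal P$-measurable.

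The indicator that $x_i,x_j$ share a cell equals $\mathbb E\,\omega(x_i)\omega(x_j)$, with independent signs on the cells. So it has projective norm at most one, as does $\chi_k$.

**Proposition 2.** *Let $m=\sum_{k=1}^K(\chi_k-\chi_{k-1})\mu_k$, where $\mu_k$ is $\mathcal P_{k-1}$-measurable. Let $\mathbf p$ be interior or an endpoint.*

**(a)** *If $\|\mu_k\|_\otimes\le1$ for all $k$, then $\|m\|^*_{\mathbf p}\lesssim1$.*

**(b)** *Let $\mathcal R_k$ be a partition between $\mathcal P_{k-1}$ and $\mathcal P_k$ that splits each cell of $\mathcal P_k$ into at most $N$ cells. Suppose $\mu_k=c_k\nu_k$, where $c_k$ is $\mathcal R_k$-measurable with $|c_k|\le1$, and $\nu_k$ is $\mathcal P_{k-1}$-measurable with $\|\nu_k\|_\otimes\le1$. Then $\|m\|^*_{\mathbf p}\lesssim_\varepsilon N^{\sigma(\mathbf p)+\varepsilon}$ for $0<\varepsilon<1$.*

*Proof of (a).* We have $T_{\chi_k\mu}(X_1,\dots,X_n)=T_\mu(E_kX_1,\dots,E_kX_n)$. Expanding $E_k=E_{k-1}+\mathsf d_k$ gives
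$$T_m(X_1,\dots,X_n)=\sum_{\emptyset\ne\Sigma\subset\{1,\dots,n\}}T^\Sigma,\qquad T^\Sigma=\sum_kT_{\mu_k}(Z_{k,1},\dots,Z_{k,n}),$$
where $Z_{k,i}=\mathsf d_kX_i$ for $i\in\Sigma$, and $Z_{k,i}=E_{k-1}X_i$ otherwise.

*Interior exponents.* Rotate so that $p_0$ is the smallest exponent; then $p_0\le n+1$. For an interval $J\subset\{1,\dots,n\}$, put $1/p_J=\sum_{i\in J}1/p_i$. Since $p_J'\le p_0$,
$$p_Jp_J'\le(n+1)p_i\qquad(i\in J). \tag{2}$$

By convexity, assume that each $\mu_k$ is a tensor of central contractions of $M_{k-1}$. These commute with $E_{k-1}X_i$, so $T^\Sigma=\sum_k\widetilde Z_{k,1}\cdots\widetilde Z_{k,n}$. Here $\widetilde Z_{k,i}=a_{k,i}\mathsf d_k(X_i)b_{k,i}$ for $i\in\Sigma$, with central contractions $a_{k,i},b_{k,i}$, and $\widetilde Z_{k,i}=E_{k-1}X_i$ otherwise.

Suppose $J$ contains exactly one element of $\Sigma$, and let $U_k^J=\prod_{i\in J}\widetilde Z_{k,i}$. Start at that element with Lemma 1(a), and merge its neighbours one at a time with Lemma 1(e). By (2),
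$$|U^J|_{p_J}\lesssim\prod_{i\in J}p_i\|X_i\|_{p_i}. \tag{3}$$
If $|\Sigma|\ge2$, split $\{1,\dots,n\}$ into such intervals. Then (3) and Lemma 1(d) give the required bound.

Now let $\Sigma=\{i\}$. The case $n=1$ is Lemma 1(a). Otherwise assume $i<n$; if $i=n$, argue symmetrically with $X_1$. Then
$$T^\Sigma=\sum_kU_kE_{k-1}X_n,\qquad U=U^{\{1,\dots,n-1\}},\qquad \mathsf d_kU_k=U_k. \tag{4}$$
Let $e_k$ be the random central projection of $M_{k-1}$ that keeps each cell independently with probability $1/2$. The diagonal $\mathcal P_{k-1}$-blocks of $U_k$ vanish, so $U_k=4\mathbb E W_k$ with $W_k=e_kU_ke_k^\perp$. The projections can be absorbed into $a_{k,i},b_{k,i}$, so $W$ satisfies (3). Since $e_kM_{k-1}e_k^\perp=0$,
$$W_kE_{k-1}X_n=e_k\mathsf d_k(W_kX_n)e_k^\perp-W_k\mathsf d_k(X_n)e_k^\perp .$$
Sum over $k$. The first sum costs an additional factor $pp'\|X_n\|_{p_n}$ by Lemma 1(b). The second costs $p_np_n'\|X_n\|_{p_n}$ by Lemma 1(a),(d). Both factors are $\lesssim p_n\|X_n\|_{p_n}$ by (2).

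*Endpoints.* We do not rotate. Estimate (3) holds for proper intervals $J$, with a constant depending on $\mathbf p$. Hence
$$T^\Sigma\text{ is bounded into }S_1\text{ whenever }|\Sigma|\ge2. \tag{5}$$
For $|\Sigma|=1$ and general $\mu_k$, formula (4), or its mirror image, holds with $U$ a convex combination of sequences satisfying (3). Thus $U$ itself satisfies (3). Moreover,
$$T^\Sigma=\sum_k\mathsf d_k(U_kX_n-U_k\mathsf d_kX_n).$$
Lemma 1(c), together with (a) and (d), gives the weak type bound.

*Proof of (b).* For an array $t$ on $\{1,\dots,N\}^{l+1}$, Cauchy–Schwarz and the iterated Khintchine inequality give Littlewood's estimate
$$\sum|t|\le N^{l/2}\sum_{i_0}\|t(i_0,\cdot)\|_{\ell^2}\lesssim N^{l/2}\sup_{|a_i|\le1}|\langle t,a_0\otimes\dots\otimes a_l\rangle|.$$
By duality, a function bounded by one on this set has projective norm $\lesssim N^{l/2}$. Apply this in each cell of $\mathcal P_k$, write each representation as an expectation, and glue the random factors across cells. For $\mathcal R_k$-measurable $c$ we obtain
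$$\|\chi_kc\|_\otimes\lesssim N^{l/2}\sup|c|\quad\text{if $c$ depends on only $l+1$ variables.} \tag{6}$$

Let $\Omega_k$ be the set where $x_{i-1},x_i$ lie in different cells of $\mathcal R_k$ for every $i$ modulo $n+1$. Split its complement according to the first pair that shares a cell. Each resulting piece of $c_k$ is the indicator that this pair shares a cell, times a function of $n$ variables. By (6) and part (a), these pieces contribute $\lesssim N^{(n-1)/2}\le N^{\sigma(\mathbf p)}$.

We may therefore assume that $c_k$ is supported in $\Omega_k$. Then only $\Sigma=\{1,\dots,n\}$ occurs above. By (6), part (a) and (5),
$$\|m\|_{\mathbf q}\lesssim N^{n/2}q_0\cdots q_n\quad(\mathbf q\text{ interior}),\qquad\|m\|_{\mathbf q}\le C_{\mathbf q}N^{n/2}\quad(\mathbf q\text{ an endpoint}). \tag{7}$$
We claim also that
$$\|m\|_{\mathbf q}\lesssim N^{(n-1)/2}\qquad\text{if all }q_i\in[2,\infty]. \tag{8}$$
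By multilinear interpolation and rotation, we may take $q_0=q_j=2$ and all other exponents infinite. Let $P_R$ be the coordinate projection of $R\in\mathcal R_k$. For $Y_i\in M_k$, summing from both ends inwards gives
$$\sum_{R_0,\dots,R_n}\|P_{R_0}Y_1P_{R_1}\cdots Y_nP_{R_n}\|_2^2\le\|Y_j\|_2^2\prod_{i\ne j}\|Y_i\|_\infty^2.$$
For fixed $R_0,R_n$, at most $N^{n-1}$ terms are nonzero. Cauchy–Schwarz and $\|\nu_k\|_\otimes\le1$ give
$$\|T_{\mu_k}(Y_1,\dots,Y_n)\|_2\le N^{(n-1)/2}\|Y_j\|_2\prod_{i\ne j}\|Y_i\|_\infty.$$
By the support assumption,
$$\operatorname{Tr}(X_0T_m(X_1,\dots,X_n))=\sum_k\operatorname{Tr}\big(\mathsf d_k(X_0)\,T_{\mu_k}(\mathsf d_kX_1,\dots,\mathsf d_kX_n)\big).$$
Cauchy–Schwarz in $k$ proves (8).

It remains to treat the case $1/p_l=1-t$ for some $l$, with $0<t<1/2$. For $0<u\le1/2$, define $\mathbf p(u)$ by
$$1/p_l(u)=1-u,\qquad 1/p_i(u)=u/(tp_i)\quad(i\ne l).$$
Then $\mathbf p(t)=\mathbf p$, and $\sigma(\mathbf p(u))=n/2-u$ is affine in $u$. Interpolate between (8) at $u=1/2$ and (7) at $u=\varepsilon t$. At both points the power of $N$ is at most $\sigma(\mathbf p(u))+\varepsilon$. In the interior case, $\prod p_i(\varepsilon t)\le\varepsilon^{-n}\prod p_i$. This proves (b). ∎

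## 4. Proof of Theorem A

For a function $u$ on $(\mathbb R^d)^{n+1}$, define
$$[u]_r=\inf\Big\{\int\prod_i\|a_{i,\omega}\|_{C^r}\,d\omega:\ u=\int a_{0,\omega}\otimes\dots\otimes a_{n,\omega}\,d\omega\Big\}.$$
The infimum runs over jointly measurable representations on measure spaces. Put $\operatorname{diam}x=\max|x_i-x_j|$.

**Proposition 3.** *Let $L\ge1$ be an integer. Suppose $u_j$, $j\in\mathbb Z$, vanish on $\Delta$ and wherever $\operatorname{diam}x>2^L$. Let $m(x)=\sum_ju_j(2^{-j}x)$.*

**(a)** *If $[u_j]_1\le1$ for all $j$, then $\|m\|^*_{\mathbf p}\lesssim L^2$.*

**(b)** *If $\|u_j\|_{C^r}\le1$ for all $j$, with $r=2d(n+1)+2$, then $\|m\|^*_{\mathbf p}\lesssim_\varepsilon L^22^{Ld(\sigma(\mathbf p)+\varepsilon)}$.*

*Proof.* At each point the terms vanish for very negative $j$ and are $O(2^{-j})$ as $j\to\infty$. So we may assume that the sum is finite.

For $\tau\in\{0,1/3\}^d$, consider the nested dyadic partitions
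$$\mathcal D_k^\tau=\{2^k([0,1)^d+z+(-1)^k\tau):z\in\mathbb Z^d\}.$$
In one dimension, the endpoints of the two partitions are at least $2^k/3$ apart. Taking products, we find smooth partitions of unity $1=\sum_\tau\phi_k^\tau$ with $|\partial^\gamma\phi_k^\tau|\lesssim2^{-k|\gamma|}$, where $\phi_k^\tau$ vanishes within distance $2^{k-3}$ of the boundaries of the cubes of $\mathcal D_k^\tau$.

Multiplying $v_j(x)=u_j(2^{-j}x)$ by $\phi^\tau_{j+L+3}(x_0)$ preserves the hypotheses up to constants. We may thus fix $\tau$ and assume that $v_j$ vanishes unless all $x_i$ lie in one cube of $\mathcal D_{j+L+3}$.

Let $\pi_k$ replace each $x_i$ by the centre of its cube in $\mathcal D_k$. Put
$$Q_{j,0}v=v\circ\pi_j,\qquad Q_{j,h}v=v\circ\pi_{j-h}-v\circ\pi_{j-h+1}\quad(h\ge1).$$
Then $v_j=\sum_hQ_{j,h}v_j$. The function $Q_{j,h}v_j$ is $\mathcal D_{j-h}$-measurable. It vanishes if all $x_i$ share a cube of $\mathcal D_{j-h}$, and it vanishes unless they share a cube of $\mathcal D_{j+L+3}$.

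Fix $h$ and restrict $j$ to a residue class modulo $L+3+h$. After pullback to $I$, the sum $\sum_jQ_{j,h}v_j$ then has the form in Proposition 2, with the partitions $\mathcal D_{j-h}$.

In case (a), $\|Q_{j,h}v_j\|_\otimes\lesssim2^{-h}$. Proposition 2(a) and (1) give
$$\|m\|_{\mathbf p}^*\lesssim\Big(\sum_h(L+3+h)2^{-h/2}\Big)^2\lesssim L^2.$$

In case (b), cut $v_j$ off smoothly around each product of cubes of $\mathcal D_j$, and expand in a Fourier series of period $2\pi2^j$. This gives
$$v_j=\sum_{\xi\in\mathbb Z^{d(n+1)}}(1+|\xi|)^{-r}c_{j,\xi}\,w_{j,\xi},\qquad w_{j,\xi}(x)=e^{i2^{-j}\xi\cdot x},$$
with $c_{j,\xi}$ uniformly bounded and $\mathcal D_j$-measurable. We have
$$Q_{j,h}(c_{j,\xi}w_{j,\xi})=c_{j,\xi}Q_{j,h}w_{j,\xi},\qquad \|Q_{j,h}w_{j,\xi}\|_\otimes\lesssim2^{-h}(1+|\xi|).$$
Apply Proposition 2(b) with $N=2^{(L+3)d}$, and sum using (1). The sum over $\xi$ converges because $(r-1)/2>d(n+1)$. ∎

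**Proof of A(1) and A(2).** Let $\|m\|_{(s)}=1$. Every pullback of $m\mathbf 1_\Delta$ has projective norm at most one. Off $\Delta$, we have $m=\sum_jm_j(2^{-j}\cdot)$ with $m_j=\psi\cdot m(2^j\cdot)$.

Choose a smooth $\varphi$ supported in the ball of radius $1/4$, with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil$. For $l\ge0$, let $\varphi_l$ be its $L^1$-normalized dilate at scale $2^{-l}$, and put $\varphi_{-1}=0$. Define
$$u_{j,l}=\big(m_j*(\varphi_l-\varphi_{l-1})\big)(2^{-l}\cdot).$$
Taylor's formula gives $\|u_{j,l}\|_{C^r}\lesssim2^{-ls}$. These functions vanish on $\Delta$ and wherever $\operatorname{diam}x>2^{l+3}$. Off $\Delta$,
$$m(x)=\sum_{l\ge0}\sum_ju_{j,l}(2^{l-j}x).$$
Proposition 3(b) bounds the $l$th term by $C(l+3)^22^{-l(s-d\sigma(\mathbf p)-d\varepsilon')}$. Choose $\varepsilon'$ small and sum using (1). ∎

**Proof of A(3).** *Smoothness.* Let $N=M^d$ with $M$ an integer. In $n+1$ fixed, mutually separated unit cubes, choose $M^{-1}$-separated sets $I_0,\dots,I_n$ of size $N$. Using disjoint bumps, every unimodular function on $\prod I_i$ extends to a symbol with $\|m\|_{(s)}\lesssim M^s$.

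Let $X_i$ be supported on $I_{i-1}\times I_i$, cyclically, with entries of modulus $N^{-1/2}$. Take a unitary Fourier matrix if $p_i\ge2$, and a constant matrix otherwise. Then $\|X_i\|_{p_i}=N^{\min(1/p_i,1/2)}$. Choosing $m$ to cancel all phases makes the form equal to $N^{(n+1)/2}$. Hence $\|m\|_{\mathbf p}\ge M^{d\sigma(\mathbf p)}$. Passing to $S_{1,\infty}$ loses at most a factor $1+\log N$. So both estimates fail for $s<d\sigma(\mathbf p)$.

*Constants.* Fix a unit vector $e\in\mathbb R^d$. For nonempty proper subsets $\Sigma\subset\{0,\dots,n\}$, the vectors $(\mathbf 1_\Sigma(i)e)_i$ span distinct rays in $(\mathbb R^d)^{n+1}/\Delta$. Choose $m$ on this quotient, smooth away from zero and homogeneous of degree zero. Let it equal one near the ray of $\{0\}$, and zero near the other rays and at the origin. Then $\|m\|_{(s)}<\infty$ for every $s$, and for large $R$,
$$m(R^{i_0}e,\dots,R^{i_n}e)=\mathbf 1\{i_0>\max(i_1,\dots,i_n)\}\qquad(i_l\in\mathbb Z).$$

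Place all intermediate indices at the point $e$, and the outer indices at the points $R^ie$, $i\ge1$. Then $T_m$ is the triangular truncation of $X_1\cdots X_n$. Every matrix $X$ has such a factorization with $\prod\|X_i\|_{p_i}=\|X\|_p$. Triangular truncation has norm $\gtrsim p'$ on $S_p$ and is unbounded on $S_1$ [GK]. The same therefore holds for $T_m$.

Finally, let $p_1=\dots=p_n=np$ and $M=\lceil\exp p\rceil$. On $\{1,\dots,M^{2n+3}\}$, put
$$X_l(i,i')=\frac{\mathbf 1\{M^{2l}\le|i-i'|\le M^{2l+1}\}}{i-i'},$$
with zeros on the diagonal. The partial sums of $\sum\sin(kt)/k$ are uniformly bounded. So $\|X_l\|_\infty\lesssim1$, and hence $\|X_l\|_{np}\lesssim1$.

Each step $|i_{l-1}-i_l|$ exceeds the sum of the preceding ones. Thus $i_0>\max(i_1,\dots,i_n)$ holds exactly when all differences $i_{l-1}-i_l$ are positive. The output has nonnegative entries, and at least half of its row sums are at least $(\log M)^n$. Its norm is therefore at least $p^n/2$. Together the two bounds give $\|m\|_{\mathbf p}\gtrsim p'p^n$. ∎

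## 5. Divided differences in several variables

Norms of tensor-valued functions are taken componentwise. Fix a smooth $\beta$ on $\mathbb R^d$, equal to one for $|z|\le1$ and zero for $|z|\ge2$. Put $\kappa(z)=(\beta(z)-\beta(2z))z/|z|^2$. For a smooth $g$ that is bounded together with all its derivatives, define
$$\delta_0g(x,y)=\beta(x-y)\int_0^1\nabla g(y+t(x-y))\,dt,$$
$$\delta_lg(x,y)=2^{-l}\kappa(2^{-l}(x-y))\,(g(x)-g(y))\qquad(l\ge1).$$
With $\delta=\sum_l\delta_l$, telescoping gives $(x-y)\cdot\delta g(x,y)=g(x)-g(y)$.

For every $r$ there is $r'$ such that $[\delta_lg]_r\lesssim2^{-l}\|g\|_{C^{r'}}$. For $l\ge1$, this follows by Fourier inversion of $\kappa$. For $l=0$, apply Fourier inversion in $z$ to $\delta_0g(y+z,y)$, which is smooth and supported in $|z|\le2$.

On functions of several points, let $\delta_l$ act in the first point. For $\mathbf l=(l_1,\dots,l_k)$, put $\delta_{\mathbf l}=\delta_{l_1}\cdots\delta_{l_k}$ and $|\mathbf l|=\sum l_i$. Apply the preceding estimate repeatedly to the first tensor factor. With a larger $r'$, we get
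$$[\delta_{\mathbf l}g]_r\lesssim2^{-|\mathbf l|}\|g\|_{C^{r'}}. \tag{9}$$

The value $\delta_lg(x,y)$ involves only $g$ and $\nabla g$ on the segment $[x,y]$, and vanishes if $|x-y|>2^{l+1}$. By induction:

- $\delta_{\mathbf l}g$ vanishes where $\operatorname{diam}x>k2^{|\mathbf l|+1}$.
- Where $\operatorname{diam}x<1$, we have $\delta_{\mathbf l}g=0$ for $\mathbf l\ne\mathbf0$, and $\delta_{\mathbf0}g$ is the integral of $D^kg(\sum t_ix_i)$ over the standard simplex. In particular, $\delta_{\mathbf0}g(x,\dots,x)=D^kg(x)/k!$.

For a Schwartz function $f$, define
$$\widehat{f_{\ge j}}(\xi)=\beta(2^j\xi)\hat f(\xi),\qquad f_j=f_{\ge j}-f_{\ge j+1},\qquad g_j=f_j(2^j\cdot).$$
Bernstein's inequalities give $\|g_j\|_{C^r}\lesssim2^{-jd}\|f\|_1$ and
$$\|g_j\|_{C^r}\lesssim_{r,k}2^{jk}\|D^kf\|_\infty\qquad(k\ge0). \tag{10}$$
Define
$$f_j^{[k]}(x)=2^{-jk}(\delta^kg_j)(2^{-j}x),\qquad f^{[k]}=\sum_jf_j^{[k]}.$$
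The estimates above show that $\sum_j[f_j^{[k]}]_1<\infty$. We have $f^{[0]}=f$ and
$$f_j^{[k-1]}(x_0,x_2,\dots,x_k)-f_j^{[k-1]}(x_1,x_2,\dots,x_k)=(x_0-x_1)\cdot f_j^{[k]}(x_0,\dots,x_k), \tag{11}$$
where the first tensor index is contracted. The same identity holds for $f^{[k]}$.

**Proposition 4.** *Let $k\ge1$, $J\in\mathbb Z\cup\{-\infty\}$, and $m=\sum_{j\ge J}f_j^{[k]}$. Then $\|m\|_{\mathbf p}^*\lesssim\|D^kf\|_\infty$, uniformly in $J$. For $k\ge2$, the same estimate holds for the $(k-1)$-linear symbol $\widetilde m(x_1,\dots,x_k)=m(x_k,x_1,\dots,x_k)$.*

*Proof.* Let $\|D^kf\|_\infty=1$ and $\theta(x)=\prod_{i=1}^k\beta(x_i-x_0)$. Fourier inversion gives $[\theta]_1<\infty$. For $j\ge J$, put
$$u_{j,\mathbf l}=2^{-jk}\delta_{\mathbf l}g_j\quad(\mathbf l\ne\mathbf0),\qquad u_{j,\mathbf0}(x)=2^{-jk}\Big(\delta_{\mathbf0}g_j(x)-\theta(x)\frac{D^kg_j(x_0)}{k!}\Big).$$
These vanish on $\Delta$, and $[u_{j,\mathbf l}]_1\lesssim2^{-|\mathbf l|}$ by (9) and (10). Proposition 3(a) with $L=|\mathbf l|+k+2$, followed by (1), bounds $\sum_{\mathbf l}\sum_{j\ge J}u_{j,\mathbf l}(2^{-j}x)$.

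The remaining part of $m$ is $1/k!$ times $\sum_{j\ge J}\theta(2^{-j}x)D^kf_j(x_0)$. On $\Delta$ this sum is $D^kf_{\ge J}(x_0)$, where $f_{\ge-\infty}=f$, and so it is uniformly bounded. Off $\Delta$, summation by parts turns it into
$$\sum_{i\in\mathbb Z}\big(\theta(2^{-i}x)-\theta(2^{1-i}x)\big)\,D^kf_{\ge\max(i,J)}(x_0).$$
Bernstein's inequality gives $\|(D^kf_{\ge\max(i,J)})(2^i\cdot)\|_{C^1}\lesssim1$, so Proposition 3(a) applies again.

Setting $x_0=x_k$ preserves the hypotheses of Proposition 3(a) up to constants. The same decomposition therefore treats $\widetilde m$. ∎

**Remark.** For $d=1$, (11) shows that $f^{[k]}$ is the usual divided difference. Its bound extends to $f\in C^k$ with bounded $f^{(k)}$: subtract a Taylor polynomial, cut off at a large radius, and mollify. Thus Proposition 4 also gives the estimate $S_k\times\dots\times S_k\to S_{1,\infty}$, $k\ge2$, left open at the end of [CR2, §6].

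## 6. Proof of Theorem B

If $[u]_1<\infty$ and $C\in\{A,B\}$, define
$$T_u^C(X_1,\dots,X_k)=\int a_{0,\omega}(C)X_1a_{1,\omega}(A)\cdots X_ka_{k,\omega}(A)\,d\omega.$$
For tensor-valued $u$ and tuples $X_i$, contract the $i$th tensor index with the components of $X_i$.

Replacing $A,B$ by $\varepsilon\lfloor A/\varepsilon\rfloor,\varepsilon\lfloor B/\varepsilon\rfloor$ changes this integral, and $V$, by $O(\varepsilon)$ in operator norm. For these discrete tuples the integral is a Schur multiplier in eigenbases. Hence it does not depend on the representation of $u$. By lower semicontinuity, it obeys the bounds $\|u\|_{\mathbf p}$ and $\|u\|_{\mathbf p}^w$.

For discrete tuples, the spectral projections satisfy $E^B(x_0)VE^A(x_1)=(x_0-x_1)E^B(x_0)E^A(x_1)$. The same approximation therefore gives
$$T_u^B(X)-T_u^A(X)=T_w^B(V,X) \tag{12}$$
whenever $[u]_1,[w]_1<\infty$ and $u,w$ are related as in (11). Here $X$ is a possibly empty list of inputs.

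**Parts (1) and (2).** Define $P_k(f;V)=T^A_{f^{[k]}}(V,\dots,V)$. Iterating (12) gives
$$R_n(f)=T^B_{f^{[n]}}(V,\dots,V). \tag{13}$$
Proposition 4 now proves (2).

In the setting of (1), Fourier inversion and Duhamel's formula show that $f(A+tV)$ is smooth in operator norm. By (13), it equals $\sum_{k<n}t^kP_k(f;V)+O(t^n)$ for every $n$. This proves (1).

**Part (3).** By (13) and Hölder's inequality, $R_n(f)\in S_1$. We estimate its trace by comparing each scale $2^j$ with the singular values of $V$. Assume $V\ne0$ and $\|D^nf\|_\infty\le1$.

Put $v_i=\sum_\alpha s_i(V_\alpha)$ and $q=n-\frac12$. For $h\ge0$ and $N=2^h$, define
$$\rho_h=\Big(\frac1N\sum_{i\le N}v_i^q\Big)^{1/q}+\Big(\frac1N\sum_{i>N}v_i^{2n}\Big)^{1/(2n)}.$$
Then $\rho_h>0$ and $\rho_h\ge v_N$. Since $q<n<2n$, grouping indices dyadically gives, for some $c=c_n>0$,
$$2^{h/n}\rho_h\lesssim\sum_{h'\ge0}2^{-c|h-h'|}2^{h'/n}v_{2^{h'}}.$$
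By Young's inequality,
$$\sum_h2^h\rho_h^n\lesssim\|V\|_n^n. \tag{14}$$

Let $W_h$ be the tuple obtained by keeping the terms $2^h\le i<2^{h+1}$ in the singular value expansion of each $V_\alpha$. Its components have rank at most $N$ and operator norm at most $\rho_h$. Put
$$\Phi_{j,h}^C(f)=\operatorname{Tr}T^C_{f_j^{[n]}}(V,\dots,V,W_h).$$
Since $\sum_hW_h=V$ in $S_n$, we have $\operatorname{Tr}R_n(f)=\sum_h\sum_j\Phi^B_{j,h}(f)$. Writing $\rho=\rho_h$, we prove three estimates:
$$|\Phi^B_{j,h}(f)|\lesssim(2^j/\rho)\,N\rho^n, \tag{15}$$
$$|\Phi^B_{j,h}(f)-\Phi^A_{j,h}(f)|\lesssim(\rho/2^j)^{1/2}N\rho^n, \tag{16}$$
$$\Big|\sum_{j:\,2^j>\rho}\Phi^A_{j,h}(f)\Big|\lesssim N\rho^n. \tag{17}$$

We use Horn's inequality $|\operatorname{Tr}(Y_1\cdots Y_l)|\le\sum_i s_i(Y_1)\cdots s_i(Y_l)$. Also, fix a large $r$. By (9) and (10), for $k\in\{n-1,n\}$ each component of $f_j^{[k]}$ has the form
$$2^{j(n-k)}\int\bigotimes_{i=0}^ka_{i,\omega}(2^{-j}\cdot)\,d\omega,\qquad\|a_{i,\omega}\|_{C^r}\le1,\qquad\int d\omega\lesssim1. \tag{18}$$

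*Proof of (15).* Use (12) to remove the first input $V$. Since $n\ge2$, the input $W_h$ remains. By (18) with $k=n-1$,
$$|\Phi^B_{j,h}(f)|\lesssim2^j\rho\sum_{i\le N}v_i^{n-2}\le2^jN\rho^{n-1}.$$

*Proof of (16).* Use (18) with $k=n$. In the difference, the first factor becomes
$$Z=a_{0,\omega}(2^{-j}B)-a_{0,\omega}(2^{-j}A),\qquad\|Z\|_\infty\le2.$$
By (9) and (12), $Z$ is an integral of total mass $\lesssim2^{-j}$ of operators $bV_\alpha c$ with $b,c$ contractions. Since $X\mapsto(\sum_{i\le N}s_i(X)^q)^{1/q}$ is a symmetric norm,
$$\sum_{i\le N}s_i(Z)^{2q}\lesssim\sum_{i\le N}s_i(Z)^q\lesssim N(\rho/2^j)^q.$$
We have $\frac1{2q}+\frac{n-1}q=1$. By Horn's and Hölder's inequalities, the trace of the integrand has modulus at most
$$\rho\sum_{i\le N}s_i(Z)v_i^{n-1}\lesssim(\rho/2^j)^{1/2}N\rho^n.$$

*Proof of (17).* Let $m=\sum_{2^j>\rho}f_j^{[n]}$. Cyclicity of the trace gives, for each component,
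$$\operatorname{Tr}T_m^A(X_1,\dots,X_n)=\operatorname{Tr}\big(X_1T^A_{\widetilde m}(X_2,\dots,X_n)\big).$$
By Proposition 4, this form is bounded for every interior tuple of $n$ exponents. Split $V=V'+V''$ after the $N$th singular value of each component. Then
$$\|V'\|_q\lesssim N^{1/q}\rho,\qquad\|V''\|_{2n}\lesssim N^{1/(2n)}\rho,\qquad\|W_h\|_t\lesssim N^{1/t}\rho\quad(t\ge1).$$
Expand the first $n-1$ inputs, using exponent $q$ for $V'$ and $2n$ for $V''$. Since $(n-1)/q<1$, the remaining Hölder exponent for $W_h$ lies in $(1,\infty)$. Only finitely many tuples occur, depending only on $n$. This proves (17).

*Conclusion.* List as $(\ell_\nu)$ the following linear functionals of $f$:

- $\Phi^B_{j,h}$, for $2^j\le\rho_h$;
- $\Phi^B_{j,h}-\Phi^A_{j,h}$, for $2^j>\rho_h$;
- $\sum_{2^j>\rho_h}\Phi^A_{j,h}$, for each $h$.

Then $\operatorname{Tr}R_n(f)=\sum_\nu\ell_\nu(f)$. By (14)–(17),
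$$|\ell_\nu(f)|\le c_\nu\|D^nf\|_\infty,\qquad\sum_\nu c_\nu\lesssim\|V\|_n^n.$$
The Hahn–Banach and Riesz theorems give measures with
$$\ell_\nu(f)=\sum_{|\gamma|=n}\int\partial^\gamma f\,d\mu_{\nu,\gamma},\qquad\|\mu_{\nu,\gamma}\|\lesssim c_\nu.$$

Each $\ell_\nu$ depends only on the restriction of $\hat f$ to a ball. Hence $\ell_\nu(f)=\ell_\nu(f_{\ge J})$ for some $J=J(\nu)$. Now $f_{\ge J}=f*\Psi_J$, where $\|\Psi_J\|_1$ does not depend on $J$. So $\mu_{\nu,\gamma}$ may be replaced by the function $\mu_{\nu,\gamma}*\Psi_J(-\,\cdot)$, whose $L^1$ norm is $\lesssim c_\nu$. Summing these functions over $\nu$ gives $\eta_\gamma$. ∎
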